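# Persistent hidden attractors on one path: Glukhovsky–Dolzhansky, Lorenz, and Rabinovich systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N$, we construct analytically a path in the parameter space of a Lorenz-like system that leads from the Glukhovsky–Dolzhansky system through the Lorenz system to the Rabinovich system. The same $N$ hidden limit cycles and $N$ hidden chaotic attracting sets persist at every point of the path. Each of these sets contains a strange attractor in all three named systems, and along all but an arbitrarily small fraction of the path. The proof uses no numerical computation.

## I. Introduction

The convection model of Lorenz [1] is the best-known flow with a chaotic attractor. It belongs to the Lorenz-like family

$$\dot x=-\sigma(x-y)-ayz,\qquad \dot y=rx-y-xz,\qquad \dot z=-bz+xy, \tag{1}$$

where $\sigma,r,b>0$ and $a\in\mathbb R$. Up to affine changes of variables and a scaling of time (see [2]), this family contains

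- the Lorenz system, for $a=0$;
- the Glukhovsky–Dolzhansky system [3] of convection in a rotating cavity, for $b=1$ and $0<ar<\sigma$;
- the Rabinovich system [4] of three interacting waves, for $ar=-\sigma$.

Chen, Kuznetsov, Leonov and Mokaev [2] joined hidden chaotic sets of these three systems by numerical continuation. Their Lorenz set is transient, and their intermediate attractors are self-excited. Here we prove that there is a path along which the sets stay both attracting and hidden.

For $ar<\sigma$, put

$$\varepsilon=\frac1{\sqrt{r(\sigma-ar)}},\qquad \delta=\varepsilon\sigma,\qquad k=\frac{ar}{\sigma-ar}.$$

In the variables $u=(\varepsilon x,\,y/r)$, $w=1-z/r$ and the time $t/\varepsilon$, system (1) becomes

$$u_1'=-\delta u_1+(1+kw)u_2,\qquad u_2'=wu_1-\varepsilon u_2,\qquad w'=\varepsilon b(1-w)-u_1u_2. \tag{2}$$

Conversely,

$$\sigma=\frac\delta\varepsilon,\qquad \frac r\sigma=\frac{1+k}{\delta^2},\qquad a=\frac{k\delta^2}{(1+k)^2},\qquad \frac{ar}\sigma=\frac k{1+k}. \tag{3}$$

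Thus $k=-1/2$ gives the Rabinovich system, $k=0$ the Lorenz system, and $k>0$, $b=1$ the Glukhovsky–Dolzhansky system. System (2) has the symmetry $u\mapsto-u$.

**Lemma 1.** *Let $(k,\delta)$ range over a compact set on which $|k|\le1/2$ and $(1+k)\delta^2>1$. For small $\varepsilon>0$, the equilibria of (2) are $S_0=(0,0,1)$ and a symmetric pair $S_\pm$. The points $S_\pm$ are asymptotically stable.*

*Proof.* An equilibrium other than $S_0$ satisfies $w(1+kw)=\varepsilon\delta$ and $\delta u_1^2=\varepsilon b(1-w)(1+kw)$. These force $0<w<1$, which leaves one root $w=O(\varepsilon)$. There $u_1^2=\varepsilon b/\delta+O(\varepsilon^2)$ and $u_2^2=\varepsilon b\delta+O(\varepsilon^2)$. The characteristic polynomial has the coefficients

$$p_1=\delta+\varepsilon+\varepsilon b,\qquad p_2=\varepsilon b(\delta+\varepsilon)+u_1^2+ku_2^2,\qquad p_3=2\delta u_1^2+2k\varepsilon u_2^2.$$

So $p_1,p_3>0$ and $p_1p_2-p_3=\varepsilon b\,((1+k)\delta^2-1)+O(\varepsilon^2)>0$. The Routh–Hurwitz criterion applies. ∎

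## II. Attractors of dynamical systems

### A. Self-excited and hidden attractors

An *attracting set* is the maximal invariant set of a compact trapping region. We call it *chaotic* if it contains a hyperbolic horseshoe.

A *strange attractor* is the support of an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent. In dissipative three-dimensional flows such a measure is physical: it describes the time averages for a set of initial points of positive volume [20].

The following classification is due to Leonov and Kuznetsov.

**Definition** [5, 6]. An attractor or attracting set is *hidden* if every equilibrium has a neighborhood disjoint from its basin of attraction. Otherwise it is *self-excited*.

**Remark.** A stable limit cycle is also an attractor in the sense of [2], that is, a minimal locally attractive set. All strange attractors found below lie inside hidden attracting sets.

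### B. Hidden attractor localization via continuation

Continuation follows an attractor along a path in the parameter space. It has produced numerical hidden attractors in the Glukhovsky–Dolzhansky system [6] and the Rabinovich system [7]. For the Lorenz system, the existence of a hidden attractor is posed as an open question in [8]; see also [9].

Among rigorous results, Tucker's Lorenz attractor [10] contains $S_0$ and is therefore self-excited. Ovsyannikov, Rademacher, Welter and Lu [11] obtain stable cycles that coexist with stable equilibria at large $r$. Such coexistence does not by itself make a cycle hidden.

We use the limit $\sigma\to\infty$ with $r/\sigma$ fixed. Fowler and McGuinness [12, 13] studied it for the Lorenz system by formal matched asymptotics. They described the alternation of fast pulses and slow passages, derived a return map with many cusps, and predicted multistability. That picture is theirs, and the Proposition below is a rigorous local version of it for family (1). Return maps with logarithmic singularities also occur in [14].

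Rescaling a return map to the quadratic family is a standard device [15]. We combine it with the following extension of the Benedicks–Carleson theorem [16].

**Berger's theorem** [17, Main Theorem]. *For every $\eta_0>0$ there are $\alpha_0>-2$ and $\beta>0$ with the following property. If $\mathcal B:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm less than $\beta$, then*

$$(X_1,X_2)\mapsto(X_1^2+\alpha,\,0)+\mathcal B(X_1,X_2,\alpha) \tag{4}$$

*has an ergodic, hyperbolic, physical SRB measure for a set of $\alpha\in[-2,\alpha_0]$ of relative measure greater than $1-\eta_0$.*

We may assume $\alpha_0\le-1.9$. Indeed, for $\eta_0<1$ apply the theorem with $\eta_0/30$. The case $\mathcal B=0$ shows that then $\alpha_0<1$, and we restrict to $[-2,\min(\alpha_0,-1.9)]$.

## III. Localization of hidden attractors on one path

**Theorem.** *Let $b>0$, $N\ge1$ and $0<\eta<1$. There are numbers $q_R<0<q_G$ and $\sigma_0$, and continuous functions $a(q)$ and $\varkappa(q)>0$ on $[q_R,q_G]$, with the following properties. For $a=a(q)$ and $r=\varkappa(q)\sigma$, the ratio $ar/\sigma$ equals $-1$, $0$, $1/3$ at $q=q_R$, $0$, $q_G$, respectively. Moreover:*

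1. *For every $q$ and every $\sigma\ge\sigma_0$, system (1) has $N$ hidden stable limit cycles and $N$ disjoint hidden chaotic attracting sets.*
2. *For every $q$, the set of $\sigma$ for which (1) has $N$ disjoint hidden strange attractors has lower density at least $1-\eta$ on the half-line.*
3. *There is a continuous function $\sigma(q)\ge\sigma_0$ along which the same $N$ hidden cycles and $N$ hidden chaotic attracting sets persist: the cycles, trapping regions and horseshoes depend continuously on $q$. Each of the $N$ sets contains a strange attractor for $q=q_R,0,q_G$, and for all $q$ outside a set of relative measure $\eta$.*

For $b=1$, the path in part 3 joins the Glukhovsky–Dolzhansky, Lorenz and Rabinovich systems.

The idea is as follows. A fast pulse carries a trajectory from $w\approx R$ to $w\approx-R$, and the trajectory then drifts back along the $w$-axis. We choose $R$ to be a weakly unstable fixed amplitude of this process. The instability keeps trajectories from $S_0$ at larger amplitudes. Its weakness makes the return map contain many almost identical folds, and these carry the attractors.

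### A. Choice of parameters

Put

$$M(w)=\begin{pmatrix}-\delta&1+kw\\ w&0\end{pmatrix},\qquad Q(w)=w(1+kw),\qquad \Lambda(w)=-\frac\delta2+\operatorname{Re}\sqrt{\frac{\delta^2}4+Q(w)}.$$

Here $\Lambda(w)$ is the largest real part of an eigenvalue of $M(w)$. For $|k|\le1/2$, the function $Q$ increases on $[-1,1]$, and $\Lambda(w)$ has the sign of $w$ for $|w|\le3/2$. Let

$$I(R)=\int_{-R}^R\frac{\Lambda(w)}{1-w}\,dw.$$

Call $(k,\delta,R)$ *balanced* if

- $|k|\le1/2$ and $(1+k)\delta^2>1$;
- $Q(-f)=-\delta^2/4$ for some $f$ with $0<f<R<1$;
- $I(R)=0$.

Then $M(-R)$ has eigenvalues $-\delta/2\pm i\omega$ with $\omega>0$. Define

$$\lambda=\Lambda(R),\qquad A=\frac{\delta(1-R)}{2\lambda(1+R)},\qquad B=\frac{2A\omega}\delta. \tag{5}$$

Note that $I'(R)=\lambda(1-A)/(1-R)$.

**Lemma 2.** *For some $A_0>1$ there are smooth functions $k,\delta,R$ of $(q,A)\in[-\frac14,\frac15]\times[1,A_0]$ that satisfy (5), with $B>0$. The triple is balanced wherever $|k|\le1/2$. Moreover, $k<-1/2$ at $q=-1/4$, $k=0$ at $q=0$, and $k>1/2$ at $q=1/5$.*

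*Proof.* Set

$$k=\frac q{(1+q)f},\qquad \delta^2=\frac{4f}{1+q},\qquad R=fT.$$

Let $\chi(v)=\sqrt{(1+v)(1+qv)}$ on $[-1,\frac32]$ and $\chi=0$ on $[-\frac32,-1]$. Then $\Lambda(fv)=\frac\delta2(\chi(v)-1)$, and $I(R)=\frac12\delta fJ$, where

$$J(T,f)=\int_{-T}^T\frac{\chi(v)-1}{1-fv}\,dv.$$

Since $\chi(v)-1$ has the sign of $v$, we have $J_f>0$. Put

$$f_0=\frac{(1-q)^2}{4(1+q)},\qquad f_1=\sqrt{\frac2{1+q}}-1.$$

The inequality $(1+k)\delta^2>1$ is equivalent to $f>f_0$.

*The range $0<T\le1$.* Let $S=\chi(T)+\chi(-T)$. Since $\chi''=-(1-q)^2/(4\chi^3)<0$, the function $S$ decreases from $2$ to $\sqrt{2(1+q)}$. We have $\chi(T)-\chi(-T)=2(1+q)T/S$, and hence

$$4T^2\big((1+q)^2-qS^2\big)=S^2(4-S^2).$$

It follows that $J_T$ has the sign of $f-\psi$, where

$$\psi=\frac{S(2-S)}{2(1+q)T^2}=\frac{2\big((1+q)^2-qS^2\big)}{(1+q)S(2+S)}.$$

The derivative $d\psi/dS$ has the sign of $-(1+q)^2(S+1)-qS^2$. This is negative for $q\ge-1/4$ and $0<S\le2$. So $\psi$ increases with $T$, from $f_0$ to $f_1$. Therefore, on $(0,1)$, $J_T<0$ when $f=f_0$ and $J_T>0$ when $f=f_1$.

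*The range $1\le T\le3/2$.* Let $f_0\le f\le f_1$. While $fT<1$,

$$J_T=\frac{\chi(T)(1+fT)-2}{1-f^2T^2}.$$

The numerator has a positive derivative. At $T=1$ it is nonpositive, and zero only for $f=f_1$.

At $T=3/2$ it is positive. Indeed, $f_0\ge(1-3q)/4$ gives

$$\chi^2(1+fT)^2\ge\tfrac52\big(1+\tfrac32q\big)\Big(\frac{11-9q}8\Big)^2.$$

The right side is log-concave in $q$ and exceeds $4$ at $q=-1/4$ and $q=1/5$.

So the numerator has a unique zero $T_*(f)$. Since $\chi(T_*)>1$, we have $fT_*<1$.

*The balance condition.* The function $J(T_*(f),f)$ has derivative $J_f>0$. It is negative at $f_0$ and positive at $f_1$. So it has a unique zero $f_*\in(f_0,f_1)$, and there $T_*>1$.

At $(T_*,f_*)$ the quantity

$$A=\frac{1-fT}{(\chi(T)-1)(1+fT)}$$

equals $1$, while $A_T<0$, $J_T=0$ and $J_f>0$. By the implicit function theorem, $J=0$ determines $(T,f)$ as a smooth function of $(q,A)$ for $A$ near $1$.

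Finally, $f_1<2/3$ at $q=-1/4$ and $f_1<1/3$ at $q=1/5$. This gives the bounds on $k$. ∎

In the next two subsections, $(k,\delta,R)$ ranges over a compact arc of balanced triples with $A>1$. All estimates are uniform on this arc.

### B. Trajectories from a neighborhood of the zero equilibrium

Let $\rho=(u_2^2+w^2)^{1/2}$. Along solutions of (2),

$$\rho'=\varepsilon\Gamma,\qquad \Gamma=\frac{bw(1-w)-u_2^2}\rho. \tag{6}$$

For $\varepsilon=0$ the cylinders $\rho=\text{const}$ are invariant, and the energy $E=u_1^2/2+w+kw^2/2$ satisfies $E'=-\delta u_1^2$. A cylinder with $0<\rho\le5/4$ contains exactly two equilibria, the saddle $(0,0,\rho)$ and the sink $(0,0,-\rho)$. By LaSalle's principle, both unstable separatrices of the saddle tend to the sink.

**Lemma 3.** *There is $\iota>0$ such that, for small $\varepsilon$, no trajectory from a sufficiently small neighborhood of $S_0$ meets the set*

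$$Z=\{w=0,\ \big||u_2|-R\big|<\iota\}.$$

*Proof.* Since $I(R)=0$ and $I'(R)<0$, we can choose $R<R_1<R_2<1$ such that

$$\int_{-\rho}^{R_2}\frac{\Lambda(w)}{1-w}\,dw<0\qquad\text{for }R_1\le\rho\le5/4. \tag{7}$$

Put $\iota=\min(R,R_1-R)/2$. For small fixed $\zeta>0$, let

$$\mathcal N=\{|u|\le\zeta,\ w>0,\ R_1\le\rho\le5/4\},\qquad \mathcal C=\mathcal N\cap\{|u|\le\varepsilon\}.$$

By (6), trajectories can leave $\mathcal N$ only through $|u|=\zeta$. The point $S_0$ is interior to $\mathcal C$. So it suffices to show that a trajectory which starts in $\mathcal C$ and leaves $\mathcal N$ returns to $\mathcal C$ without meeting $Z$.

Suppose this fails along a sequence $\varepsilon\to0$. Pass to a subsequence along which the parameters and the exit points converge.

*The pulse.* The time needed for $|u|$ to grow from $\varepsilon$ to $\zeta$ tends to infinity. So the limiting exit point has a backward orbit contained in $\mathcal N$ for $\varepsilon=0$. It therefore lies on an unstable separatrix of some $(0,0,\rho)$ with $R_1\le\rho\le5/4$.

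The trajectories follow this separatrix into any prescribed neighborhood of $(0,0,-\rho)$. They avoid $Z$ on the way, since $\rho\ge R_1$. Restart time on arrival.

*The slow passage.* Given $\vartheta>0$, if $|w|\le3/2$ and both $\varepsilon$ and $|w'|$ are small enough, then

$$|u(t)|\le C|u(0)|\exp\int_0^t(\Lambda(w)+\vartheta)\,dt'. \tag{8}$$

To see this, choose $t_*$ such that $\|e^{t_*M(w)}\|\le e^{t_*(\Lambda(w)+\vartheta/2)}$ for all these $w$. Then freeze the coefficients on successive intervals of length $t_*$.

Let $\bar w'=\varepsilon b(1-\bar w)$ with $\bar w(0)=-\rho$. By (7) and the sign of $\Lambda$, there is $\vartheta>0$ such that $\int_0^t\Lambda(\bar w)\,dt'\le-3\vartheta t$ until $\bar w$ reaches $R_2$.

As long as $u$ and $w-\bar w$ are small, (8) gives $|u(t)|\le C|u(0)|e^{-\vartheta t}$. Then

$$|w-\bar w|\le|w(0)+\rho|+C|u(0)|^2.$$

If the prescribed neighborhood is small enough, both quantities therefore stay small until $\bar w=R_2$. In particular, $Z$ is avoided. This takes a time of order $1/\varepsilon$, after which $|u|\le\varepsilon$. The trajectory is then in $\mathcal C$, a contradiction. ∎

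Consequently, *a compact invariant set is hidden if each of its orbits crosses $Z$ transversally.* Indeed, a trajectory attracted to such a set has one of these orbits in its $\omega$-limit set, and so it crosses $Z$. By Lemmas 1 and 3, it cannot start near an equilibrium.

### C. The return map

To obtain derivative bounds from Cauchy's inequalities, we allow complex data. Let $\varepsilon\to0$ with $\operatorname{Re}\varepsilon>0$ and $\operatorname{Im}(1/\varepsilon)$ bounded. Then $\varepsilon-|\varepsilon|=O(\varepsilon^2)$. Put $L=\log^2|\varepsilon|$, so that $e^{-cL}$ is smaller than any power of $|\varepsilon|$ for each $c>0$.

In the slow time $s=\varepsilon t$, the motion on the axis $u=0$ is $W(s)=1-e^{-bs}$. Define $s_\pm$ and $s_f$ by $W(s_\pm)=\pm R$ and $W(s_f)=-f$. Put

$$\Phi=\int_{s_-}^{s_f}\sqrt{-\delta^2/4-Q(W)}\,ds>0,\qquad m(s)=\exp\Big(\frac1{|\varepsilon|}\int_{s_-}^{\operatorname{Re}s}\Lambda(W)\,ds'\Big).$$

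Since $I(R)=0$, we have $m(s_\pm)=1$.

Write $M_\pm=M(\pm R)$. The vector $\mathbf e=(\lambda,R)$ satisfies $M_+\mathbf e=\lambda\mathbf e$. Let $\mathbf e_\pm$ be conjugate eigenvectors of $M_-$ for $-\delta/2\pm i\omega$, chosen continuously. Let $U(s,s')$ be the transition matrix of

$$\varepsilon\frac{du}{ds}=\big(M(W(s))-\varepsilon\operatorname{diag}(0,1)\big)u.$$

**Lemma 4.** *(a) If $s,s'$ lie within $O(\varepsilon)$ of $[s_-,s_+]$ and $\operatorname{Re}s'\le\operatorname{Re}s$, then*

$$\|U(s,s')\|\le C|\varepsilon|^{-1}m(s)/m(s').$$

*(b) There is a number $K\neq0$, depending continuously on the triple, such that for complex $n,n'=L+O(1)$,*

$$U(s_+-\varepsilon n',\,s_-+\varepsilon n)\,e^{nM_-}v=e^{-\lambda n'}\big(\mathcal L(v)\,\mathbf e+o(1)|v|\big),$$

*where*

$$\mathcal L(v_+\mathbf e_++v_-\mathbf e_-)=Ke^{i\Phi/\varepsilon}v_++\bar Ke^{-i\Phi/\varepsilon}v_-.$$

*Proof.* Put $p=1+kW>0$ and $p_*=1-p_s/p$. The substitution

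$$u_1=\Psi\exp\Big(-\frac12\int(\delta/\varepsilon+p_*)\,ds\Big),\qquad u_2=\frac{\varepsilon\,\partial_su_1+\delta u_1}p$$

gives

$$\varepsilon^2\Psi_{ss}=(F+O(\varepsilon^2))\Psi,\qquad F=\delta^2/4+Q(W)-|\varepsilon|\delta p_*/2.$$

The real function $F$ has a single zero $s_0=s_f+O(\varepsilon)$. This zero is simple, and $F<0$ to its left. The Liouville transformation $\zeta\zeta_s^2=F$, $\Psi=\zeta_s^{-1/2}V$ leads to

$$V_{\zeta\zeta}=(\varepsilon^{-2}\zeta+O(1))V.$$

By [18, Ch. 11, §3], this equation has solutions $V_1,V_2$ equal to $\operatorname{Bi}(\varepsilon^{-2/3}\zeta)$ and $\operatorname{Ai}(\varepsilon^{-2/3}\zeta)$ up to errors $O(\varepsilon)$ relative to the Airy envelopes. The same holds for their derivatives.

That proof solves a Volterra equation whose weighted kernel is $O(|\varepsilon||\zeta|^{-1/2})$. It uses only upper envelope bounds, and a bounded $\operatorname{Im}(1/\varepsilon)$ changes these by bounded factors. So it applies here.

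The envelope bounds and the constancy of the Wronskian give (a) for real $s,s'$. Moving the endpoints by $O(\varepsilon)$ multiplies $U$ by bounded matrices.

For (b), use the Airy asymptotics of $V_1\mp iV_2$. Apart from the common factor $\pi^{-1/2}|\varepsilon^{-2/3}\zeta|^{-1/4}(1+o(1))$, these solutions equal

$$\exp\Big(\mp\frac i\varepsilon\int_s^{s_0}\sqrt{-F}\mp\frac{i\pi}4\Big)\ \text{ near }s_-,\qquad \exp\Big(\frac1\varepsilon\int_{s_0}^s\sqrt F\Big)\ \text{ near }s_+.$$

Return to $u$ and use $\varepsilon L^2\to0$. After a common normalization, the two solutions are asymptotic to

$$e^{\mp i\Phi/\varepsilon}e^{nM_-}\mathbf e_\pm\ \text{ at }s_-+\varepsilon n,\qquad K_\pm e^{I(R)/(b\varepsilon)}e^{-\lambda n'}\mathbf e\ \text{ at }s_+-\varepsilon n'.$$

Here $K_+=\overline{K_-}\ne0$. These constants are continuous in the triple and include the contribution of the $O(\varepsilon)$ term of $F$. Since $I(R)=0$, (b) follows with $K=K_+$. ∎

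For $\varepsilon=0$, let $\gamma(t)$ be the separatrix on $\rho=R$ normalized by

$$u=e^{\lambda t}(\mathbf e+O(e^{2\lambda t})),\qquad w=R+O(e^{2\lambda t}),\qquad t\to-\infty. \tag{9}$$

While $u_2>0$, the component $u_1$ cannot cease to be positive. So $\gamma$ first meets $w=0$ at a point $(u_*,R,0)$ with $u_*>0$, and it does so transversally.

Let $\Sigma$ be the union of small neighborhoods of $\pm(u_*,R)$ in the plane $w=0$. On both components use the coordinates $(\xi,Y)$ given by

$$\pm u=\big(u_*+Y,\ R-\varepsilon b(1+R)\xi\big).$$

**Proposition.** *There are continuous real functions $\varphi$ and $\Omega_0$ on the arc with the following property. Write*

$$\Phi/\varepsilon=\pi j+\mu\quad(j\in\mathbb N),\qquad \theta=\omega\xi-\mu-\varphi.$$

*Let $\mu$ range over a bounded subset of $\mathbb C$, let $\theta$ range over a compact subset of $\{\operatorname{Re}\cos\theta\neq0\}$, and let $|Y|$ be small enough. For large $j$, the first return map $P$ of $\Sigma$ is defined for real data and extends holomorphically in $(\theta,Y,\mu)$. As $j\to\infty$, uniformly,*

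$$\bar\theta=A\theta+B\log|\cos\theta|+(A-1)\mu+\Omega_0+O(Y)+o(1),\qquad \bar Y=o(1). \tag{10}$$

*A real trajectory returns to the same component of $\Sigma$ exactly when $(-1)^j\cos\theta>0$.*

For complex $\theta$, $\log|\cos\theta|$ means the holomorphic branch $\log(\pm\cos\theta)$.

*Proof.* By symmetry, start on the component with $u_2>0$.

*Step 1: the end of the pulse, $0\le t\le L$.* After a fixed time the solution is in a small neighborhood of $(0,0,-R)$. There $w+\rho=O(|u|^2)$, and (6) gives $\rho-R=O(|\varepsilon|(1+t))$.

Since $\|e^{\pm tM_-}\|\le Ce^{\mp\delta t/2}$ for $t\geq0$, the vector $v=e^{-tM_-}u$ satisfies

$$|v'|\le C\big(|u|^2+|\varepsilon|(1+t)\big)|v|.$$

Gronwall's inequality shows that the solution stays near $(0,0,-R)$ and that $|u|\le Ce^{-\delta t/2}$ on $[0,L]$.

It follows that $v(L)\to v_0(Y)$, where $v_0(Y)$ is the limit of $v(t)$ as $t\to\infty$ for $\varepsilon=0$. The function $v_0$ is holomorphic, and real for real $Y$. The lower Gronwall bound gives $v_0(0)\ne0$.

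Moreover, $\Gamma+b(1+R)=O(e^{-\delta t}+|\varepsilon|(1+t))$. Integrating (6) and using dominated convergence, we get

$$\rho(L)=R-\varepsilon b(1+R)\big(L+\xi+n_0(Y)+o(1)\big).$$

Here $n_0$ is holomorphic, and real for real $Y$. Define $n$ by $w(L)=W(s_-+\varepsilon n)$. Then

$$n=L+\xi+n_0(Y)+o(1),\qquad u(L)=e^{nM_-}\big(e^{-\xi M_-}v_1(Y)+o(1)\big),$$

where $v_1=e^{-n_0M_-}v_0$.

*Step 2: the slow passage.* Continue the solution along the segment from $s_a=s_-+\varepsilon n$ to $s_b=s_+-\varepsilon(L+\tau)$. The bounded number $\tau$ is chosen below.

The function $m$ first decreases and then increases, so $m\le Ce^{-cL}$ on this segment. Also $|u(s_a)|\le Cm(s_a)$ and $m(s_b)\asymp e^{-\lambda L}$.

The difference $w-W$ vanishes at $s_a$ and satisfies $(w-W)'=-\varepsilon b(w-W)-u_1u_2$. As long as $|u|\le|\varepsilon|^{-2}m(s)$, it is therefore $O(\varepsilon^{10})$. Lemma 4(a) and variation of constants then give

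$$u(s)=U(s,s_a)u(s_a)+O(\varepsilon^6)\,m(s).$$

This improves the assumed bound on $|u|$, so the estimates hold on the whole segment. By Lemma 4(b),

$$u(s_b)=e^{-\lambda(L+\tau)}(H\mathbf e+o(1)),\qquad H=\mathcal L\big(e^{-\xi M_-}v_1(Y)\big).$$

Write $v_1(0)=c_1\mathbf e_++\bar c_1\mathbf e_-$, and let $\varphi$ be a continuous argument of $Kc_1\neq0$. Then

$$H=(-1)^je^{\delta\xi/2}\big(2|Kc_1|\cos\theta+O(Y)\big).$$

Choose $\tau$ holomorphically so that $e^{\lambda\tau}=\pm H$, namely

$$\lambda\tau=\delta\xi/2+\log|\cos\theta|+\log(2|Kc_1|)+O(Y). \tag{11}$$

Thus $u(s_b)=\pm e^{-\lambda L}(\mathbf e+o(1))$. For real data the sign is that of $(-1)^j\cos\theta$.

*Step 3: the next pulse.* Reset the time at $s_b$ to $t=-L$. For $t\le0$ we have

$$|w-R|\le C\Big(|\varepsilon|L+\int_{-L}^t|u|^2\,dt'\Big).$$

Also $\|e^{tM_+}\|\le Ce^{\lambda t}$ for $t\ge0$. On $[-L,-t_1]$, with $t_1$ large and fixed, Gronwall's inequality and variation of constants give

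$$u=\pm e^{\lambda t}\big(\mathbf e+O(e^{2\lambda t})+o(1)\big),\qquad w=R+O(e^{2\lambda t}+|\varepsilon|L).$$

Up to symmetry, every limit of these solutions as $\varepsilon\to0$ satisfies (9). By uniqueness of the unstable manifold, it equals $\gamma$. Continuous dependence and transversality now give a crossing of $\Sigma$ with $\bar Y=o(1)$.

At $t=-L$ we have $\rho=R-\varepsilon b(1-R)(L+\tau)+o(\varepsilon)$. Along the pulse, $\Gamma-b(1-R)=O(e^{2\lambda t}+|\varepsilon|L)$. Integrating (6) up to the crossing gives

$$\bar\xi=\frac{1-R}{1+R}\,\tau+c_2+o(1),$$

where the real constant $c_2$ is determined by $\gamma$. Substituting (11) and passing from $\xi$ to $\theta$ gives (10).

The solution has been continued along a path in complex time that depends continuously on the data. The path ends at a simple zero of $w$. Hence $P$ is holomorphic.

For real data this is the first return. In Step 1, the drop of $E$ along $\gamma$ prevents a return to $\Sigma$. In Step 2, $u$ is small. In Step 3, the solution follows $\gamma$ to its first crossing. ∎

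### D. Reduction to the quadratic family

Consider

$$g(\theta)=A\theta+B\log|\cos\theta|+\Omega,$$

with $(A,B)$ in the compact set supplied by Lemma 2. It has a critical point $c=\arctan(A/B)$. We send $c$ close to a distant logarithmic singularity, from which it returns to $c$.

For a large even integer $\ell$, let $d>0$ be the small solution of

$$(A+1)\Big(\frac\pi2+\pi\ell-d\Big)+B\log\sin d=(A+1)c+B\log\cos c.$$

It is smooth in $(A,B)$ and tends uniformly to zero as $\ell\to\infty$. Put

$$c'=\frac\pi2+\pi\ell-d,\qquad \Omega_*=c'-Ac-B\log\cos c,\qquad \kappa=\frac{2d\cos^2c}{B^2},\qquad \kappa'=\frac{d\kappa}B.$$

For $\Omega=\Omega_*$ we have $g(c)=c'$ and $g(c')=c$. Furthermore,

$$g''(c)=-\frac B{\cos^2c},\qquad g'(c')=-\frac Bd+O(1),$$

and $g''=O(d^{-2})$ within distance $d/2$ of $c'$.

Substitute $\theta=c+\kappa X_1$ and $\Omega=\Omega_*-\kappa'\alpha$. For complex $|X_1|,|\alpha|\le5$, Taylor's formula gives

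$$g(\theta)=c'-\kappa'(X_1^2+\alpha)+O(d^3),\qquad \frac{g(g(\theta))-c}\kappa=X_1^2+\alpha+O(d). \tag{12}$$

Now apply the Proposition. For each $j$, equation (10) has $\Omega=(A-1)\mu+\Omega_0$, which corresponds to

$$\alpha=\alpha_j:=\frac{\Omega_*-\Omega_0-(A-1)(\Phi\sigma/\delta-\pi j)}{\kappa'}. \tag{13}$$

For a fixed arc, bounded $\alpha_j$ means bounded $\mu$.

Put $Y=Y_1X_2$ with a small constant $Y_1>0$. Let $T_j$ be $P^2$ in the coordinates $(X_1,X_2)$, on the component of $\Sigma$ with $u_2>0$. Since $\cos c$ and $\cos c'$ are both positive, $T_j$ returns to this component. By (10) and (12),

$$T_j(X_1,X_2)=\big(X_1^2+\alpha_j+O(d)+O(Y_1)+o(1),\ o(1)/Y_1\big)$$

on the complex polydisc $|X_1|,|X_2|,|\alpha_j|\le5$. The constant in $O(d)$ is independent of $\ell$ and of the arc.

Cauchy's inequalities and a cutoff give the following lemma.

**Lemma 5.** *Given $\beta>0$, there is $\ell$ with the following property. For every arc from Lemma 2 with $|k|\le1/2$ and $A>1$, there is $Y_1$ such that, for all large $j$, the family $T_j$ coincides on $|X_1|,|X_2|,|\alpha_j|\le3$ with a family (4) satisfying $\|\mathcal B\|_{C^2}<\beta$.*

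Let $D_j$ be the box $|X_1|,|X_2|\le3$. In the coordinate $\theta-\pi j$, which is independent of $j$, the box $D_j$ lies near $c-\pi j$. Its image $P(D_j)$ lies near $\pi/2+\pi(\ell-j)$.

So invariant sets of $T_j$ in different boxes generate disjoint invariant sets of the flow. Their orbits cross $\Sigma$ at $|u_2|=R+O(\varepsilon)$. **By Lemma 3, all these sets are hidden.**

### E. Proof of the Theorem

Put $\eta_0=\eta/(8N)$. Take $\alpha_0\le-1.9$ and $\beta$ from Berger's theorem, and let $h=\alpha_0+2\le0.1$. After decreasing $\beta$, the maps (4) have the following four properties.

*Stable fixed point.* For $|\alpha|\le0.1$, the map $X\mapsto X^2+\alpha$ contracts $[-\frac14,\frac14]$ into its interior. So (4) has a stable fixed point that depends continuously on the map.

*Trapping region.* Let $-2+\eta_0h\le\alpha\le\alpha_0$. The fixed point $X_*=(1+\sqrt{1-4\alpha})/2$ satisfies $X_*>|\alpha|$. The rectangle

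$$D=\{|X_1|\le(|\alpha|+X_*)/2,\ |X_2|\le1\}$$

is therefore mapped into its interior.

*Horseshoe.* For the same $\alpha$, the second iterate of $X^2+\alpha$ maps each of the two intervals

$$-\alpha-\sqrt{1.2-\alpha}\le X^2\le-\alpha-\sqrt{-1.2-\alpha}$$

onto $[-1.2,1.2]$. On them $0.37<|X|<1.06$, and the derivative has modulus $4|X||X^2+\alpha|>1.2$. This expanding covering persists under $C^1$-small perturbation. Since $T_j$ is a diffeomorphism onto its image, $T_j^2$ has a horseshoe in $D$ that depends continuously on the parameters.

*Location of the SRB measure.* An orbit that never enters $D$ either escapes to infinity or tends to the saddle near $(X_*,0)$. So the SRB measure given by Berger's theorem is supported in $D$. Its suspension is an SRB measure of (2).

**The curve.** Fix $\ell$ by Lemma 5. For small $\Delta>0$, the implicit function theorem gives a continuous solution $A=A(q)>1$ of

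$$\pi(A-1)=\Delta\,\kappa'(q,A),\qquad -\tfrac14\le q\le\tfrac15.$$

Fix such a $\Delta$ with $N\Delta\le\eta_0h$. Let $q_R<0<q_G$ be the points nearest to $0$ at which $k=-1/2$ and $k=1/2$. They exist by Lemma 2.

This is our arc. Define $a(q)$ and $\varkappa(q)=r/\sigma$ by (3), and take $\sigma_0$ large. By (13), $\alpha_j$ is an affine function of $\sigma$, and

$$\alpha_{j+1}=\alpha_j+\Delta\qquad\text{for all }q\text{ and }\sigma. \tag{14}$$

Let $\mathcal J=[-2+\eta_0h,\ \alpha_0-\eta_0h]$. Choose an integer $j_*$ with $1.95-\Delta\le j_*\Delta\le1.95$. If $\alpha_j\in\mathcal J$, then for $0\le i<N$,

$$\alpha_{j+i}\in[-2+\eta_0h,\ \alpha_0],\qquad |\alpha_{j+j_*+i}|\le0.1.$$

So the boxes $D_{j+i}$ carry $N$ hidden chaotic attracting sets, and the boxes $D_{j+j_*+i}$ carry $N$ hidden stable cycles.

Call $\alpha_j\in\mathcal J$ *good* if each of these $N$ attracting sets contains a strange attractor. Apply Berger's theorem to each of the $N$ families $T_{j+i}$. For every $q$, the values that are not good have measure at most $N\eta_0h$. Their relative measure in $\mathcal J$ is thus at most $2N\eta_0$.

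**Part 1.** By (14) and $\Delta<|\mathcal J|$, for every $\sigma\ge\sigma_0$ some $\alpha_j$ lies in $\mathcal J$.

**Part 2.** Fix $q$. The intervals $\{\sigma:\alpha_j\in\mathcal J\}$ have equal lengths. Each is shifted from the previous one by the fraction $\Delta/|\mathcal J|\le2\eta_0$ of that length. A disjoint subfamily therefore has density at least $1-2\eta_0$. The good values of $\sigma$ have lower density at least $1-2\eta_0-2N\eta_0>1-\eta$.

**Part 3.** Fix a large $j$. For any continuous function $\alpha(q)\in\mathcal J$, the equation $\alpha_j=\alpha(q)$ determines a continuous function $\sigma(q)\ge\sigma_0$. The same $2N$ boxes serve for all $q$. Hence the cycles, trapping regions and horseshoes depend continuously on $q$.

It remains to choose $\alpha(q)$. First, the set of good pairs $(q,\alpha)$ is Lebesgue measurable. By [19], an ergodic measure of an area-contracting map $T_{j+i}$ on $D$ is SRB exactly when its entropy equals its positive Lyapunov exponent. This is a Borel condition on the pair consisting of the parameters and the measure. Its projection to the parameters is an analytic set, and so is measurable.

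By Fubini's theorem, some constant $\alpha\in\mathcal J$ is good for all $q$ outside a set of relative measure $2N\eta_0<\eta/2$. Good values also exist at each of $q_R$, $0$, $q_G$. Modify the constant function near these three points, on a set of relative measure less than $\eta/2$, so that it takes good values there. This is the required path. ∎

**Remark.** The threshold $\sigma_0$ is not computed, and the path is not claimed to pass through the numerical parameter values of [2]. The cycles and chaotic attracting sets exist at every point of the path. The strange attractors are obtained at most points, including the three marked ones.

## IV. Conclusion

The Glukhovsky–Dolzhansky, Lorenz and Rabinovich systems lie on one path along which any prescribed number of hidden cycles and hidden chaotic attracting sets can be continued. These sets never lose their attraction or become self-excited. One mechanism produces them in all three systems: an unstable pulse amplitude shields a family of folds from every equilibrium. Along the rays constructed here, hidden attractors exist for all large $\sigma$, and hidden strange attractors exist for most $\sigma$.
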